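\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\title{The number of points on random curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dff}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
We study the number of rational points on a curve drawn at random from all curves of genus $g$ over $\F_q$. Achter, Erman, Kedlaya, Wood and Zureick-Brown conjectured that its moments approach those of a Poisson variable, and proved this when $q>g^K$ with $K>144$. We prove it, with an exponentially small error, as soon as $q$ exceeds a constant times $(g/\log g)^2$. This includes a range in which the Weil bound does not even guarantee a rational point. The main ingredient is an upper bound on each Betti number of the moduli space of curves, with arbitrary local coefficients. The conjecture for fixed $q$ remains open.
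\end{abstract}

\section{Introduction}

A curve of genus $g$ over $\F_q$ has $q+1$ rational points, up to an error of at most $2g\sqrt q$. The distribution of this error is understood in several regimes. When $g$ is fixed and $q$ grows, it is described by the theory of Katz and Sarnak \cite{KS} (see \cite{BHLR} for refinements). When $g$ grows, there are answers for families that can be parametrized, such as hyperelliptic curves \cite{KR} and trigonal curves \cite{Woo}. We will be interested in the family of \emph{all} curves of genus $g$, for which no parametrization exists once $g$ is large.

Let $\M_{g,n}$ be the moduli stack of smooth curves of genus $g$ with $n$ distinct marked points. Its points over $\F_q$ are counted with weight $1/\#\mathrm{Aut}$. Choose a curve in $\M_g(\F_q)$ at random according to these weights, and let $N$ be its number of rational points. Writing $(N)_n=N(N-1)\cdots(N-n+1)$, we have
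$$
\E[(N)_n]=\frac{\#\M_{g,n}(\F_q)}{\#\M_g(\F_q)}.
$$
Achter, Erman, Kedlaya, Wood and Zureick-Brown \cite{AEKWZ} conjectured that, for fixed $q$ and $g\to\infty$, these moments tend to $\lambda^n$, where
$$
\lambda=q+1+\frac1{q-1}=\frac{q^2}{q-1}.
$$
These are the factorial moments of a Poisson variable of mean $\lambda$. They proved that $\E[(N)_n]=\lambda^n+O(q^{-g/6})$ if $q$ grows with $g$ and $q>g^K$ for some $K>144$. To our knowledge this is the widest range in which the prediction has been established.

The main term comes from the stable cohomology of $\M_{g,n}$, as in the work of Ellenberg, Venkatesh and Westerland on Hurwitz spaces \cite{EVW}. The difficulty is the unstable cohomology, whose dimension grows faster than exponentially by a theorem of Harer and Zagier \cite{HZ}. In \cite{AEKWZ} it is controlled with a bound of de Jong and Katz \cite{dJK} on the sum of all Betti numbers. We bound the Betti numbers one degree at a time, which leads to the following result.

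\begin{thmA}
There is an absolute constant $C>0$ with the following property. Let $g\ge2$, let $q$ be a prime power, and suppose that
$$
\delta=\frac{Cg}{\sqrt q\,\log g}\le1 .
$$
Then for $0\le n\le g$, both of the quantities
$$
\frac{\#\M_{g,n}(\F_q)}{q^{3g-3}\,\lambda^n\prod_{j\ge1}(1-q^{-j})^{-1}}\qquad\text{and}\qquad\frac{\E[(N)_n]}{\lambda^n}
$$
differ from $1$ by at most $(2+\log g)^n\,\delta^{g/2}$.
\end{thmA}

For $q>g^K$ with $K>6$ this already gives the error term of \cite{AEKWZ}. More importantly, the genus is allowed to be of order $\sqrt q\log q$, whereas the lower bound $N\ge q+1-2g\sqrt q$ is empty as soon as $g$ is a little larger than $\sqrt q/2$. Throughout this range we can determine the fluctuations of $N$.

\begin{thmB}
Let $g\to\infty$, and let $q$ vary with $g$ so that $q\ge4C^2(g/\log g)^2$. For every fixed $n$, the difference $\E[(N)_n]-\lambda^n$ tends to $0$ exponentially fast in $g$. Moreover, $(N-\lambda)/\sqrt\lambda$ converges in distribution to a standard Gaussian.
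\end{thmB}

Both theorems come from a purely topological estimate.

\begin{thmC}
There is an absolute constant $C'$ such that, for all $g\ge2$, all $i\ge0$ and every local system $W$ of finite dimensional rational vector spaces on $\M_g$,
$$
\dim H^i(\M_g;W)\le (C')^g\left(\frac g{\log g}\right)^i\dim W .
$$
\end{thmC}

We do not prove the conjecture of \cite{AEKWZ} for fixed $q$, and no upper bound on Betti numbers can do so by itself. Indeed, $\M_g$ has at least $(cg)^{2g}$ independent cohomology classes \cite{HZ}, all of degree less than $4g$ \cite{Har2}. So an argument that ignores cancellation in the trace formula needs $q$ to be at least of order $g$.

The proof of Theorem C is an induction on the genus using the action of the mapping class group on an arc complex, a method that goes back to Harer \cite{Har1,Har2}. We group arc systems according to the subsurface they fill. The contribution of a subsurface is governed by cohomology in degrees close to the cohomological dimension, which we bound using B\"odigheimer's parallel slit domains \cite{Bod,ABE} and a reduction due to Visy \cite{Vis}. Left as it is, this induction loses a factor $\log g$ at each nonseparating cut. We avoid the loss by showing that the boundary circles created by such cuts may be treated as unordered.

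Section 2 collects the facts we need about point counts and about the homology of braid groups. Section 3 deals with slit domains, and Section 4 with subsurfaces and arcs. We carry out the induction and prove Theorem C in Section 5, and deduce Theorems A and B in Section 6.

\section{Preliminaries}

\subsection{Point counts on the moduli space}

Let $\rho_i$ be the coefficient of $z^i$ in
$$
R_n(z)=(1-z^2)^{-n}\prod_{j\ge1}(1-z^{2j})^{-1}.
$$
This is the Hilbert series of the stable cohomology of $\M_{g,n}$, a polynomial ring on the classes $\psi_1,\dots,\psi_n$ and $\kappa_1,\kappa_2,\dots$. Harer stability and the Madsen--Weiss theorem \cite{MW}, combined with Behrend's trace formula \cite{Beh} and Deligne's bounds \cite{Del}, give the following.

\begin{thm}\cite[\S\S2--3]{AEKWZ}\label{thm_trace}
Let $g\ge2$ and $n\ge0$, and let $b_i$ be the rational Betti numbers of $\M_{g,n}$ over $\mathbb{C}$. For every prime power $q$,
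$$
\Bigg|\frac{\#\M_{g,n}(\F_q)}{q^{3g-3+n}}-\sum_{i\le(2g-2)/3}\rho_i\,q^{-i/2}\Bigg|\le\sum_{i>(2g-2)/3}b_i\,q^{-i/2}.
$$
\end{thm}

\subsection{The weight of a group}

We fix a real number $x\ge e^4$ and write
$$
t=1/x,\qquad \ell=\log x .
$$
All representations called $W$ are rational, nonzero and finite dimensional. All the groups we use have finite dimensional homology in each degree with such coefficients. Since $H^i(G;W^*)$ is dual to $H_i(G;W)$, a bound that holds for all $W$ may be read in homology or in cohomology.

\begin{dff}
The weight of a group $G$ is
$$
\nu(G)=\sup_W\frac1{\dim W}\sum_{i\ge1}t^i\dim H_i(G;W).
$$
\end{dff}

Note that degree $0$ is left out. A free group of rank $b$ has weight at most $bt$. If $K$ is a normal subgroup of $G$, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq_ext}
1+\nu(G)\le(1+\nu(K))(1+\nu(G/K)).
\end{equation}

\subsection{Braid groups and mapping class groups}

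Surfaces are compact, connected and oriented. We write $B_a(F)$ for the braid group on $a$ strands of a surface $F$. The next lemma uses the cells of Fox and Neuwirth \cite{FN}.

\begin{lem}\label{lem_braid}
Let $F$ have nonempty boundary and first Betti number $b$. Then
$$
1+\nu(B_a(F))\le(1+t)^a(1-t)^{-b}.
$$
For every $W$, the homology $H_*(B_a(F);W)$ has total dimension at most $2^{2a+b}\dim W$ and vanishes above degree $a$. If $F$ is a disk and $a\ge1$, it vanishes above degree $a-1$.
\end{lem}

\begin{proof}
Cut $F$ into a square along $b$ disjoint arcs. Given an unordered configuration of $a$ points in the interior of $F$, record the number $a_j$ of points on the $j$th arc. The remaining $a_0$ points lie on some number $v$ of vertical lines in the open square; record the number on each line, from left to right. The configurations with a given record form an open cell of codimension $a_1+\dots+a_b+(a_0-v)$.

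The configuration space is an aspherical manifold, and it has a filtration by closed sets whose successive differences are these cells. By Poincar\'e duality, $\dim H_i(B_a(F);W)$ is at most $\dim W$ times the number of cells of codimension $i$. For fixed $a_1,\dots,a_b$, the records are compositions of $a_0$, and their generating polynomial in the codimension is at most $t^{a_1+\dots+a_b}(1+t)^a$. There are at most $2^{a+b}$ choices of $a_1,\dots,a_b$. All the statements follow.
\end{proof}

Consider a surface of genus $h$ with $r+a$ parametrized boundary circles, where $r\ge1$. We denote by $\Gamma_h^{r,a}$ the group of mapping classes that fix the first $r$ circles pointwise and may permute the other $a$, respecting the parametrizations. We abbreviate $\Gamma_h^{1,0}$ to $\Gamma_h$. Standard facts about these groups can be found in \cite{FM}.

\begin{lem}\label{lem_cap}
Let $s=2h+r+a-1$ be the first Betti number of the surface. Then
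$$
1+\nu(\Gamma_h^{r,a})\le(1+\nu(\Gamma_h))\,(2+2st)^{r-1}e^{2st}.
$$
\end{lem}

\begin{proof}
We use the Birman exact sequences and \eqref{eq_ext}. The kernel of $\Gamma_h^{r,a}\to\Gamma_h^{r,0}$ is an extension by $\Z^a$ of the braid group on $a$ strands of a surface with first Betti number $s-a$. By Lemma \ref{lem_braid} it contributes a factor of at most $(1+t)^{2a}(1-t)^{-(s-a)}\le e^{2st}$. We then cap off $r-1$ fixed circles one at a time. Each kernel is an extension by $\Z$ of a free group of rank at most $s$, and contributes at most $(1+t)(1+st)\le2+2st$.
\end{proof}

When $st$ is large, each fixed circle is therefore expensive, while the permutable circles together cost only $e^{2st}$.

\section{Parallel slit domains}

For a permutation $\tau$, let $|\tau|$ be the least number of transpositions with product $\tau$. We use the following description of the moduli space, written here in inhomogeneous notation.

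\begin{thm}\cite{Bod}, \cite[\S\S1, 3, 4]{ABE}\label{thm_slit}
For $k\ge1$ there is a manifold $\mathfrak P_k$ of dimension $6k$, homotopy equivalent to $B\Gamma_k$, which is the complement of a subcomplex in a finite bisimplicial cell complex. Its open cells $\mathring\Delta^p\times\mathring\Delta^v$ are indexed by the tuples $(\tau_1,\dots,\tau_v)$ of nontrivial permutations of $\{1,\dots,p\}$ that have no common fixed point and satisfy:
\begin{itemize}
\item[-] $|\tau_1|+\dots+|\tau_v|=2k$;
\item[-] $\tau_v\cdots\tau_1\omega$ is a $(p+1)$-cycle, where $\omega$ is the cycle $(0\,1\cdots p)$.
\end{itemize}
Faces in the first factor decrease $p$. In the second factor, the two outer faces are not in $\mathfrak P_k$. The $i$th inner face replaces $\tau_i,\tau_{i+1}$ by $\tau_{i+1}\tau_i$, and it is in $\mathfrak P_k$ exactly when $|\tau_{i+1}\tau_i|=|\tau_i|+|\tau_{i+1}|$.
\end{thm}

In particular $2\le p\le4k$. Most of these cells cancel, as Visy showed in \cite{Vis} (see \cite{BBK} for a survey of the resulting computations). We include a proof that works with local coefficients.

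\begin{lem}\label{lem_slit}
For every $W$, the cohomology $H^*(\Gamma_k;W)$ vanishes above degree $4k-2$, and
$$
\dim H^{4k-p}(\Gamma_k;W)\le(8p)^{2k}\dim W\qquad\text{for }2\le p\le4k.
$$
\end{lem}

\begin{proof}
The \emph{height} of a transposition is the larger of the two numbers it moves. A permutation $\tau$ can be written uniquely as $u_j\cdots u_1$, where $u_1,\dots,u_j$ are transpositions of strictly increasing heights. Here $j=|\tau|$, and the heights are the numbers that are not minimal in their cycle of $\tau$.

Expand each entry of a cell $(\tau_1,\dots,\tau_v)$ in this way and concatenate. We get a word $w=(u_1,\dots,u_{2k})$ together with $v-1$ cuts. There must be a cut between $u_j$ and $u_{j+1}$ whenever the height does not increase there. The cuts at the other $f(w)$ positions are optional: every choice of them gives a cell. If $X_w$ is the union of the cells with word $w$, then
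$$
X_w\cong\R^{p+2k-f(w)}\times[0,\infty)^{f(w)} .
$$

Attach to $w$ the triple consisting of $p$, the sum of the heights and the sequence of heights, and order these triples lexicographically. Removing an optional cut does not change $w$. We claim that every other face in $\mathfrak P_k$ has a smaller triple. This is clear for faces in the first factor.

Suppose we remove a compulsory cut and stay in $\mathfrak P_k$. The transpositions of the two merged blocks are then the edges of a forest, whose components are the cycles of their product. Root each tree at its smallest vertex. The new heights are the non-root vertices, and each of these is at most the height of the edge to its parent. So the sum of the heights does not increase. If it stays the same, the new heights are the old ones in increasing order. The old ones were not in increasing order, so the sequence of heights decreases. This proves the claim.

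It follows that $\mathfrak P_k$ has a filtration by closed sets whose successive differences are the $X_w$. With any local coefficients, the compactly supported cohomology of $X_w$ vanishes if $f(w)>0$, and is a single fiber in degree $p+2k$ if $f(w)=0$. The words with $f(w)=0$ have weakly decreasing heights. For given $p$ there are at most
$$
\binom{2k+p}{2k}p^{2k}\le(8p)^{2k}
$$
of them. We conclude by Poincar\'e duality in dimension $6k$.
\end{proof}

For $2k+m\ge2$, let $P_{k,m}$ be the mapping class group of a closed surface of genus $k$ with one fixed marked point and $m$ permutable marked points. Its Teichm\"uller space has dimension $d=6k+2m-4$. We define
$$
\beta_{k,m}=\sup_W\frac1{\dim W}\sum_{i\ge0}t^i\dim H^{d-i}(P_{k,m};W).
$$

\begin{prp}\label{prp_beta}
There is an absolute constant $C_1\ge2$ such that, if $(k,m)\neq(0,2)$ and $k\le x\ell$, then
$$
\beta_{k,m}\le C_1^{k+m}\,t^{\max(1,m-2)} .
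$$
\end{prp}

\begin{proof}
Replacing the fixed point by a boundary circle gives a central extension $\widetilde P$ of $P=P_{k,m}$ by $\Z$. The Gysin sequence gives
$$
\dim H^j(P;W)\le\dim H^{j+1}(\widetilde P;W)+\dim H^{j+2}(P;W).
$$
So, up to a factor $(1-t^2)^{-1}\le2$, it is enough to bound $\sum_it^i\dim H^{d+1-i}(\widetilde P;W)/\dim W$.

If $k=0$, then $m\ge3$ and $\widetilde P$ is the braid group of a disk. By Lemma \ref{lem_braid} only $i\ge m-2$ contributes, and the sum is at most $4^mt^{m-2}$.

If $k\ge1$, then $\widetilde P$ is an extension of $\Gamma_k$ by a surface braid group on $m$ strands. A class of degree $4k-p$ on $\Gamma_k$ and of degree at most $m$ on the braid group has $i\ge2k+m+p-3$. By Lemmas \ref{lem_braid} and \ref{lem_slit}, the sum is at most
$$
4^{k+m}\,t^m\sum_{p=2}^{4k}(8p)^{2k}\,t^{2k+p-3}.
$$
For $k=1$ the sum over $p$ is at most a constant times $t$. For $k\ge2$ we use $p^{2k}e^{-p\ell}\le(k/\ell)^{2k}$ and $kt/\ell\le1$ to bound it by
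$$
4k\cdot64^k\,t^{-3}\left(\frac{kt}\ell\right)^{2k}\le4k\cdot64^k\,t^{-3}(kt)^4=4k^5\,64^k\,t.\qedhere
$$
\end{proof}

The last estimate is the source of the logarithm in our theorems.

\section{Subsurfaces and arcs}

In this section $(h,a)\neq(0,0)$, the surface $F$ has genus $h$ with one fixed boundary circle $\partial_0F$ and $a$ permutable ones, and $G=\Gamma_h^{1,a}$. We single out the following \emph{smaller subgroups} of $G$:
\begin{itemize}
\item[-] the group $\Gamma_{h-1}^{2,a}$, if $h\ge1$;
\item[-] the groups $\Gamma_{h'}^{1,a'}$ with $h'\le h$, $a'\le a$ and $(h',a')\ne(h,a)$, including the trivial group $\Gamma_0^{1,0}$.
\end{itemize}
Each is supported on a subsurface $F'\subset F$ whose complement is connected and contains $\partial_0F$, and whose permutable circles are permutable circles of $F$. This determines the subgroup up to conjugacy. Letting $G'$ run over the smaller subgroups, we set
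$$
\theta_{h,a}=\sum_{G'}(1+\nu(G'))
$$
and
$$
\xi_{h,a}=\sup_W\frac1{\dim W}\sum_{i\ge1}t^i\dim\operatorname{coker}\Big(\bigoplus_{G'}H_i(G';W)\to H_i(G;W)\Big).
$$

\subsection{Permuting the boundary circles}

The group $G$ need not map to $\Gamma_g$ when $F$ is a subsurface of a surface of genus $g$. It can nevertheless be used to bound the homology of $\Gamma_g$.

\begin{prp}\label{prp_sym}
For $g\ge1$ we have
$$
\nu(\Gamma_g)\le\sum_{0<h+a\le g}\big(\xi_{h,a}+t\,\theta_{h,a}\big).
$$
\end{prp}

\begin{proof}
Fix a representation $W$ of $\Gamma_g$ and a degree $i\ge1$. If $h+a\le g$, we can embed $F$ in the interior of a surface of genus $g$ with one boundary circle, so that the complement is connected. Such an embedding is unique up to the action of $\Gamma_g$. Let $K\subset G$ be the subgroup that fixes $\partial F$ pointwise, and let $I_{h,a}$ be the image of $H_i(K;W)$ in $H_i(\Gamma_g;W)$. Then $I_{g,0}$ is everything, and $I_{0,0}=0$ when we take $F$ to be a disk. Let $I_<$ be the sum of the spaces $I_{h',a'}$ with $2h'+a'<2h+a$, and put $U_i=(I_{h,a}+I_<)/I_<$. It suffices to show that
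$$
\sum_{i\ge1}t^i\dim U_i\le(\xi_{h,a}+t\,\theta_{h,a})\dim W .
$$

Let $\Lambda$ be the mapping class group of the complement of $F$, fixing its boundary pointwise. Let $E\subset G\times\Gamma_{g-h-a}^{2,a}$ be the group of pairs that induce the same permutation of the $a$ permutable circles. Gluing defines a homomorphism $E\to\Gamma_g$. The subgroups $K$ and $\Lambda$ are normal in $E$ and commute, $E/\Lambda=G$, and $E/(K\times\Lambda)$ is the symmetric group on $a$ letters.

Consider the $E$-set $Y=\bigsqcup_{G'}G/G'$, and let $J$ be the kernel of the augmentation $\Q[Y]\to\Q$. We have an $E$-equivariant exact sequence
$$
H_i(K;\Q[Y]\otimes W)\to H_i(K;W)\to H_{i-1}(K;J\otimes W).
$$
The stabilizer in $K$ of a point of $Y$ is the group of classes supported on one of the subsurfaces $F'$. Such a subsurface has connected complement in the surface of genus $g$. If it has genus $h'$ and $a'+1$ boundary circles, then $2h'+a'<2h+a$. So the first term of the sequence maps into $I_<$, and $U_i$ is a subquotient of the $E$-module $H_{i-1}(K;J\otimes W)$.

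The action of $E$ on $U_i$ is trivial, since inner automorphisms act trivially on $H_i(\Gamma_g;W)$. Write $\mu$ for the multiplicity of the trivial representation among the composition factors of an $E$-module. Letting $W'$ run over the composition factors of $W$ as an $E$-module, we obtain
$$
\dim U_i\le\mu\big(H_{i-1}(K;J\otimes W)\big)\le\sum_{W'}\mu\big(H_{i-1}(K;J\otimes W')\big).
$$

By Clifford's theorem, each $W'$ is semisimple over $\Lambda$, and either $\Lambda$ acts trivially on it or it has no nonzero $\Lambda$-invariant vector. As a $\Lambda$-module, $H_{i-1}(K;J\otimes W')$ is a subquotient of a direct sum of copies of $W'$. So in the second case its multiplicity $\mu$ is zero. In the first case $W'$ is a representation of $G$, and $E$ acts on the homology through the finite group $G/K$. The multiplicity is then the dimension of the coinvariants, which are $H_{i-1}(G;J\otimes W')$. By the long exact sequence for $G$, this dimension is at most
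$$
\dim\operatorname{coker}\Big(\bigoplus_{G'}H_i(G';W')\to H_i(G;W')\Big)+\sum_{G'}\dim H_{i-1}(G';W').
$$
Multiplying by $t^i$ and summing over $i$ and $W'$ finishes the proof.
\end{proof}

\subsection{The arc complex}

For $(h,a)=(0,1)$ we have $G=\Z$ and $\xi_{0,1}\le t$. From now on we assume $2h+a\ge2$.

\begin{dff}
Let $2k+m\ge2$. A $(k,m)$-type is a partition of $\{1,\dots,m\}$ into blocks, of sizes $r_1,\dots,r_c$ say, with a pair $(h_j,a_j)$ of nonnegative integers attached to each block, such that $(h_j,r_j,a_j)\neq(0,1,0)$ and
$$
\sum_ja_j=a,\qquad\sum_jh_j=h-k-m+c .
$$
\end{dff}

With $s_j=2h_j+r_j+a_j-1\ge1$, these conditions imply
\begin{equation}\label{eq_type}
m\le2h+a\qquad\text{and}\qquad\sum_js_j\le2h+a .
\end{equation}

\begin{prp}\label{prp_arc}
We have $\xi_{h,a}\le t\,\theta_{h,a}+\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum\Big(\nu(G_1)\nu(G_2)+2t(1+\nu(G_1))(1+\nu(G_2))\Big),\\
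\Sigma_2&=2\sum_{(k,m)\ne(0,2)}\beta_{k,m}\sum_{(k,m)\text{-types}}\ \prod_j\Big(1+\nu\big(\Gamma_{h_j}^{r_j,a_j}\big)\Big).
\end{align*}
The first sum is over all decompositions $(h,a)=(h_1,a_1)+(h_2,a_2)$ into two nonzero pairs, and $G_j=\Gamma_{h_j}^{1,a_j}$.
\end{prp}

\begin{proof}
Collapse $\partial_0F$ to a point $*$. The vertices of the arc complex $\mathcal A$ are the isotopy classes of simple loops based at $*$ that are not null-homotopic. Its simplices are the systems of such loops that meet only at $*$. The complex is contractible \cite{Har2,Hat}, so its $G$-equivariant homology is $H_*(G;W)$.

Cut the surface along a simplex $\sigma$, and call the components that are not disks the \emph{pieces} of $\sigma$. Shrink the pieces slightly away from the loops, and let $T=T(\sigma)$ be their complement. This is a connected subsurface containing $*$, of genus $k$ with $m$ boundary circles say, and $2k+m\ge2$. Once its circles are numbered, the pieces determine a $(k,m)$-type.

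Put $d(\sigma)=6k+2m-4$, which is twice the number of curves in a pants decomposition of $T\setminus\{*\}$. If $\tau$ is a face of $\sigma$, then $T(\tau)\subset T(\sigma)$ up to isotopy, and either the two are isotopic or $d(\tau)<d(\sigma)$. So the simplices with $d(\sigma)\le d$ form a subcomplex $\mathcal A_d$. The subcomplex $\mathcal A_0$, where $(k,m)=(0,2)$, is the set of vertices.

The stabilizer $G_T$ of $T$ maps to $P_{k,m}$. The image $\overline G_T$ is the stabilizer of the type, and the kernel is
$$
K_T=\Z\times\prod_j\Gamma_{h_j}^{r_j,a_j},
$$
where $\Z$ is generated by the twist about $\partial_0F$.

\smallskip
\emph{Simplices of positive dimension.} The simplices with $T(\sigma)=T$ are the systems of loops that cut $T$ into disks and collars of its boundary circles. By the theorem of Strebel and Harer \cite[\S1]{Har2}, the union $X_T$ of their interiors is equivariantly homeomorphic to the Teichm\"uller space of $P_{k,m}$, an open ball of dimension $d$.

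Let $C_*(X_T)$ be the chain complex spanned by these simplices. The equivariant homology of $(\mathcal A_d,\mathcal A_{d-1})$ is the direct sum, over the orbits of $T$, of the groups $H_*(G_T;C_*(X_T)\otimes W)$. The group $K_T$ acts trivially on $X_T$, and $\overline G_T$ acts with finite stabilizers and finitely many orbits of simplices. So there is a spectral sequence converging to this summand whose $(i,j)$ term is the $i$th Borel--Moore homology of the orbifold $X_T/\overline G_T$ with coefficients in $H_j(K_T;W)$. By rational Poincar\'e duality and Shapiro's lemma, this term is
$$
H^{d-i}\Big(P_{k,m};\operatorname{Ind}_{\overline G_T}^{P_{k,m}}H_j(K_T;W)\Big).
$$
Weighting degree $i+j$ by $t^{i+j}$, the subsurface $T$ contributes at most
$$
\beta_{k,m}\,[P_{k,m}:\overline G_T]\,(1+\nu(K_T))\dim W .
$$
The index is the number of types obtained from $T$ by numbering its circles, and different orbits of $T$ give different types. By \eqref{eq_ext}, the quotient of $H_*(G;W)$ by the image of the equivariant homology of $\mathcal A_0$ therefore contributes at most $\Sigma_2$.

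\smallskip
\emph{Vertices.} For a vertex, $K_T$ has finite index in the stabilizer, so its homology surjects onto that of the stabilizer. Note also that for any group $H$, the cokernel of $H_i(H;W)\to H_i(\Z\times H;W)$ embeds in $H_{i-1}(H;W)$.

There is at most one orbit of nonseparating loops. For it, $K_T=\Z\times\Gamma_{h-1}^{2,a}$. The second factor is a smaller subgroup, so this orbit contributes at most $t\,\theta_{h,a}$.

For a separating loop, $K_T=\Z\times G_1\times G_2$, where both $G_j$ are smaller subgroups. The factor $\Z$ contributes at most $t(1+\nu(G_1))(1+\nu(G_2))$. For $G_1\times G_2$ we use the spectral sequence $H_i(G_1;H_j(G_2;W))$:
\begin{itemize}
\item[-] The column $i=0$ accounts for the image of $H_*(G_2;W)$.
\item[-] The terms with $i,j\ge1$ contribute at most $\nu(G_1)\nu(G_2)$.
\item[-] In the row $j=0$, the cokernel of $H_i(G_1;W)\to H_i(G_1;W_{G_2})$ embeds in the $(i-1)$st homology of $G_1$ with coefficients in a subspace of $W$. It contributes at most $t(1+\nu(G_1))$.
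\end{itemize}
Summing over the orbits of separating loops gives at most $\Sigma_1$.
\end{proof}

\section{The Betti numbers of the moduli space}

We fix the constants
$$
D=16C_1\ge32,\qquad\eta=\frac1{1920\,C_1},
$$
and put $w(h)=D^h/(h+1)^3$. We will use the elementary inequalities
\begin{equation}\label{eq_w}
w(h+1)\ge\frac D8\,w(h),\qquad w(h)\ge h+1,\qquad\sum_{h_1+h_2=h}w(h_1)w(h_2)\le20\,w(h).
\end{equation}

\begin{thm}\label{thm_weight}
There is an absolute constant $x_0$ such that, if $x\ge x_0$ and $g\le\eta x\ell$, then
$$
\nu(\Gamma_g)\le\sqrt t\;w(g).
$$
\end{thm}

\begin{proof}
We argue by induction on $g$, the case $g=0$ being trivial. The letter $A$ denotes absolute constants. Fix $(h,a)$ with $0<h+a\le g$. We will show that
\begin{equation}\label{eq_goal}
\xi_{h,a}+t\,\theta_{h,a}\le A\,2^a\,\ell^6\,x^{1/4}\,t\;w(h).
\end{equation}

All smaller subgroups and all pieces have genus less than $g$. This is clear if $a\ge1$, and if $a=0$ it holds because no piece is a disk. Their first Betti numbers $s$ are at most $2g$, so that $2+2st\le\ell$. Also $e^{4gt}\le x^{4\eta}\le x^{1/4}$. By Lemma \ref{lem_cap} and the induction hypothesis, each of these groups satisfies
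\begin{equation}\label{eq_piece}
1+\nu\big(\Gamma_{h'}^{r,a'}\big)\le2\,w(h')\,(2+2st)^{r-1}e^{2st}.
\end{equation}
In particular $\theta_{h,a}\le A(a+1)\,\ell\,x^{1/4}w(h)$. This proves \eqref{eq_goal} for $(h,a)=(0,1)$. In the other cases it remains to bound the sums $\Sigma_1$ and $\Sigma_2$ of Proposition \ref{prp_arc}.

We start with $\Sigma_1$. Here $s_j=2h_j+a_j\le2(a+1)w(h_j)$. Lemma \ref{lem_cap} and the inequality $e^u-1\le ue^u$ give
$$
\nu(G_j)\le e^{2s_jt}\big(\nu(\Gamma_{h_j})+2s_jt\big)\le5(a+1)\sqrt t\;e^{2s_jt}\,w(h_j).
$$
Since $s_1+s_2\le2g$, we deduce from \eqref{eq_w} and \eqref{eq_piece} that
$$
\Sigma_1\le A(a+1)^3\,x^{1/4}\,t\;w(h).
$$

We turn to $\Sigma_2$. Fix $(k,m)$ and apply \eqref{eq_piece} to each block of a type. By \eqref{eq_type}, the product of the factors $e^{2s_jt}$ is at most $x^{1/4}$. Call a block \emph{large} if $s_j>x$. There are at most $2g/x\le\ell$ large blocks. The factor $2+2s_jt$ is at most $\ell$ for a large block and at most $4$ for any other.

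Set $y=\ell^2+m/\log(m+1)$, or $y=\ell^2$ if $m=0$. A set with $j\ge1$ elements has at most $(j/\log(j+1))^j$ partitions \cite{BT}, and $j/\log(j+1)$ increases with $j$. If the large blocks contain $m'$ given elements, there are at most $\ell^{m'}$ ways to form them. So the number of partitions with their large blocks marked, weighted by these bounds on $\prod_j(2+2s_jt)^{r_j-1}$, is at most
$$
4^m\sum_{m'=0}^m\binom m{m'}\ell^{2m'}(y-\ell^2)^{m-m'}=(4y)^m .
$$
For each partition there are at most $2^{a+m}$ choices of the $a_j$. By \eqref{eq_w}, the sum of $\prod_j2w(h_j)$ over the choices of the $h_j$ is at most $40^mw(h-k)\le40^m(8/D)^kw(h)$. Together with Proposition \ref{prp_beta}, this gives
$$
\Sigma_2\le2^{a+1}x^{1/4}\,w(h)\sum_{k\ge0}2^{-k}\sum_{m\le2g}(320\,C_1y)^m\,t^{\max(1,m-2)} .
$$

We have $m\le2\eta x\ell$. If $x_0$ is large enough, it follows that $m/\log(m+1)\le2\eta x$ and $\ell^2\le\eta x$. Hence $320\,C_1yt\le960\,C_1\eta=1/2$. As $y\le\ell^2+2m$, the $m$th term for $m\ge3$ is at most $A(\ell^2+2m)^3\,2^{-m}\,t$. The terms with $m\le2$ are at most $A\ell^4t$. So the sum over $m$ is at most $A\ell^6t$, and \eqref{eq_goal} follows.

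Finally, \eqref{eq_w} and $D\ge32$ give $\sum_{h+a\le g}2^aw(h)\le4w(g)$. By Proposition \ref{prp_sym},
$$
\nu(\Gamma_g)\le A\,\ell^6\,t^{3/4}\,w(g).
$$
The constant $A$ does not depend on $g$ or $x$, so the right hand side is at most $\sqrt t\,w(g)$ once $x_0$ is large enough.
\end{proof}

For the rest of the article we take $g\ge2$ and
$$
x=C_2\,\frac g{\log g},\qquad C_2=\max(x_0,\,2/\eta).
$$
Then $x\ge x_0$ and $x\ge\sqrt g$, so $\eta x\ell\ge g$ and Theorem \ref{thm_weight} applies.

\begin{thm}\label{thm_betti}
For every local system $W$ on $\M_g$ we have
$$
\sum_{i\ge0}t^i\dim H^i(\M_g;W)\le4D^g\dim W .
$$
For $0\le n\le g$, the rational Betti numbers $b_i$ of $\M_{g,n}$ satisfy
$$
\sum_{i\ge0}t^i\,b_i\le4D^g\,(2+\log g)^n .
$$
\end{thm}

\begin{proof}
The group $\Gamma_g$ is a central extension of $P_{g,0}$ by $\Z$. The Gysin sequence gives
$$
\dim H^i(P_{g,0};W)\le\dim H^i(\Gamma_g;W)+\dim H^{i-2}(P_{g,0};W).
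$$
So the weighted sum for $P_{g,0}$, which computes the cohomology of $\M_{g,1}$, is at most $(1-t^2)^{-1}(1+\nu(\Gamma_g))\dim W\le4D^g\dim W$. The map $\pi\colon\M_{g,1}\to\M_g$ is injective on cohomology, because $\pi_*(\psi\cdot\pi^*\alpha)=(2g-2)\alpha$. This proves the first inequality.

The fiber of $\M_{g,n}\to\M_g$ is the ordered configuration space of a closed surface of genus $g$. For $n\ge1$ it is an iterated fibration of that surface and of $n-1$ punctured surfaces, whose first Betti numbers are at most $3g$. So its weighted sum of Betti numbers is at most $(2+3gt)^n\le(2+\log g)^n$. The second inequality now follows from the first and the Leray spectral sequence.
\end{proof}

Theorem C follows with $C'=4DC_2^6$, since $H^i(\M_g;W)$ vanishes for $i>6g$.

\section{The number of points on a random curve}

\begin{proof}[Proof of Theorem A]
We take $C=25D^2C_2$ and write $L=2+\log g$. Then
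$$
\frac x{\sqrt q}=\frac\delta{25D^2}\le1 .
$$
An integer $i>(2g-2)/3$ satisfies $i\ge(2g-1)/3\ge g/2$. For such an $i$,
$$
q^{-i/2}=t^i\left(\frac x{\sqrt q}\right)^i\le t^i\,(5D)^{-g}\,\delta^{g/2}.
$$
By Theorem \ref{thm_betti}, the right hand side in Theorem \ref{thm_trace} is therefore at most $4\cdot5^{-g}L^n\delta^{g/2}$. Since $R_n(t)\le2^{n+1}\le2L^n$, the same inequality gives
$$
\sum_{i>(2g-2)/3}\rho_i\,q^{-i/2}\le2\cdot5^{-g}L^n\delta^{g/2}.
$$
Now $R_n(q^{-1/2})\ge1$, and
$$
q^{3g-3+n}R_n(q^{-1/2})=q^{3g-3}\lambda^n\prod_{j\ge1}(1-q^{-j})^{-1}.
$$
So the first quantity in the theorem equals $1+e_n$, where $|e_n|\le6\cdot5^{-g}L^n\delta^{g/2}\le\frac14L^n\delta^{g/2}$. The second quantity equals $(1+e_n)/(1+e_0)$, which differs from $1$ by at most $\frac43(|e_n|+|e_0|)\le L^n\delta^{g/2}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The hypothesis means that $\delta\le1/2$. For $g\ge3$ we have $\lambda\le2q\le2C^2g^2\delta^{-2}$. Fix $n$. For $j\le n$ and $g\ge\max(3,8n)$, Theorem A gives
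\begin{align*}
\lambda^n\,\big|\E[(N)_j]-\lambda^j\big|&\le(2C^2g^2)^{2n}(2+\log g)^n\,\delta^{g/2-4n}\\
&\le(2C^2g^2)^{2n}(2+\log g)^n\,2^{4n-g/2}.
\end{align*}
The right hand side tends to $0$ exponentially fast, which proves the first statement.

The polynomial $(N-\lambda)^n$ is a linear combination of the $(N)_j$ with $j\le n$, with coefficients that are $O_n(\lambda^n)$. So the $n$th moment of $N-\lambda$ differs by $o(1)$ from the $n$th central moment of a Poisson variable of mean $\lambda$. Since $\lambda\to\infty$, every moment of $(N-\lambda)/\sqrt\lambda$ tends to the corresponding moment of a standard Gaussian. The Gaussian is determined by its moments, and the theorem follows.
\end{proof}

\end{document}
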